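\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gemL}{{\mathfrak L}}
\newcommand{\caM}{{\mathcal M}}
\newcommand{\caF}{{\mathcal F}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\bfx}{{\bf x}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A Short Construction of the Multiple Logarithm Variations of Mixed Hodge Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Zhao proved that the $n$-tuple logarithm underlies a good unipotent variation of mixed Hodge-Tate structures of rank $2^n$, with an explicit period matrix. We give a short self-contained proof which computes no monodromy matrix and differentiates only one column of the period matrix. We regard $\C^{2^n}$ as the algebra with generators $X_1,\dots,X_n$ and relations $X_sX_r=0$ for $s\ge r$. Loops in a punctured plane produce elements satisfying the same relations, and this yields the integral structure. As an application we recover Zhao's monodromy matrices.

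\section{Introduction}

The classical polylogarithms are periods of a good variation of mixed Hodge-Tate structures on $\C\setminus\{0,1\}$. This goes back to Deligne, and the usual proof (see \cite{Hain}) has three steps. One writes down a matrix of multi-valued functions, checks that it solves a differential equation with logarithmic poles, and computes its monodromy to see that it defines a local system over $\Q$.

Zhao \cite{Z} carried out these steps for the multiple logarithm
\begin{equation}\label{series}
\gemL_n(x_1,\dots,x_n)=\sum_{0<m_1<\dots<m_n}
\frac{x_1^{m_1}\cdots x_n^{m_n}}{m_1\cdots m_n}
\end{equation}
over
$$S_n=\C^n\setminus\Bigl\{\prod_{1\le s\le n}x_s
\prod_{1\le r\le s\le n}(1-x_r\cdots x_s)=0\Bigr\}.$$
His main theorem \cite[Theorem 4.1]{Z} says that the columns of an explicit $2^n\times2^n$ matrix $\caM_{[n]}$ define a good unipotent graded-polarizable variation on $S_n$ with $\gr^W_{-2k}\cong\Z(k)^{\oplus\binom nk}$. He verifies the differential equation column by column, by induction on $n$. He obtains the integral structure by finding the monodromy of every entry, using the calculations of the companion paper \cite{Zana}.

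The closest other work is Goncharov's \cite{G}. He derives the differential equation of iterated integrals on the line and the effect of moving the path across a pole in \S2, and constructs variations for multiple polylogarithms in \S5. More recently Greenberg, Kaufman, Li and Zickert \cite{GKLZ} have deduced the differential equation of the variation matrix from the coassociativity of a coproduct, and Li \cite{Li} computes monodromy to show that the resulting Hodge structures are well defined. There is also the general Hodge theory of spaces of paths \cite{HZ,D2}.

In this paper we define the lattice first, as the span of the branches of the first column, and we put a product on $\C^{2^n}$. The relation \eqref{key} below then gives a basis of the lattice at once. The other columns of $\caM_{[n]}$ are integral combinations of branches of the first, so neither their derivatives nor their monodromy need be calculated. The only analytic calculations left are one geometric series and one use of Cauchy's formula. Zhao's theorem is Theorem~\ref{main}. We prove it over $\Z$, for his matrix and his connection, and with arbitrary paths in the entries of the matrix. The last section, which the proof does not use, derives his monodromy matrices.

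Several ingredients are old. The series $T$ below is Chen's \cite{Ch}, and taking the image of paths as the lattice is the idea of \cite{HZ,D2}, although we need none of their results. The differential of $\gemL_n$ is in \cite{G,Zana}, and Lemma~\ref{cauchy} is a form of Goncharov's formula for crossing a pole. Discarding monomials with a repeated letter from an expansion of a free group is a device of Milnor \cite{M}. The argument at infinity is the standard one, as in \cite{Hain}. Our contribution is to use the algebra of increasing monomials, and the relation \eqref{key} in it, in place of the calculations with the matrix.

We write MHS for mixed Hodge structure(s). Numbered references to \cite{Z} follow the arXiv version.

\section{Multiple logarithms}

Let $A$ be the graded algebra
$$A=\C\langle X_1,\dots,X_n\rangle\big/(X_sX_r:\ s\ge r),\qquad \deg X_s=1.$$
It has the basis $X_I=X_{s_1}\cdots X_{s_k}$, where $I=\{s_1<\dots<s_k\}$ runs over the subsets of $\{1,\dots,n\}$, and every other monomial is zero. We write $A_k$, $A_{\le k}$ and $A_{\ge k}$ for the spans of the $X_I$ of the indicated degrees.

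For $\bfx\in S_n$ the $n+2$ points
$$a_0=0,\qquad a_s=(x_s\cdots x_n)^{-1}\quad(1\le s\le n),\qquad a_{n+1}=1$$
are distinct. Put $U_\bfx=\C\setminus\{a_1,\dots,a_n\}$ and $\eta_s=dt/(a_s-t)$. For a path $\gamma$ in $U_\bfx$ let
$$T(\gamma)=\sum_I\Bigl(\int_\gamma\eta_{s_1}\cdots\eta_{s_k}\Bigr)X_I\ \in\ 1+A_{\ge1},$$
where $\eta_{s_1}$ is the form nearest the start of the path in the iterated integral. This is the final value of the solution along $\gamma$ of
\begin{equation}\label{ode}
dY=Y\sum_{s=1}^n\eta_sX_s
\end{equation}
with initial value $1$. Hence $T(\gamma)$ depends only on the homotopy class of $\gamma$, and $T(\gamma\gamma')=T(\gamma)T(\gamma')$, where $\gamma$ is traversed first. If $\gamma$ is kept fixed and $\bfx$ moves slightly, $T(\gamma)$ is holomorphic in $\bfx$.

Next let
$$\Lambda(\bfx)=\sum_I\Lambda_IX_I,\qquad
\Lambda_I=\gemL_k\Bigl(\frac{a_{s_2}}{a_{s_1}},\dots,
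\frac{a_{s_k}}{a_{s_{k-1}}},\frac{1}{a_{s_k}}\Bigr),\qquad\Lambda_\emptyset=1.$$
Each $\Lambda_I$ is a power series with bounded coefficients in the products $x_s\cdots x_n$, so it converges when these have modulus less than $1$. The coefficient of $X_1\cdots X_n$ is $\gemL_n(\bfx)$.

Finally define an $\operatorname{End}_\C(A)$-valued $1$-form on $S_n$ by
\begin{equation}\label{omega}
\omega X_J=\sum_{s\notin J}d\log\frac{a_s-a_{s^-}}{a_s-a_{s^+}}\;X_{J\cup\{s\}},
\end{equation}
where $s^-<s<s^+$ are the elements of $J\cup\{0,n+1\}$ nearest to $s$ on either side. This is the connection matrix of \cite[\S3.3]{Z}. It raises degrees by exactly one.

\begin{prop}\label{flat}
For every path $\gamma$ from $0$ to $1$ in $U_\bfx$, the function $T(\gamma)$ is an analytic continuation of $\Lambda$ and satisfies $dT(\gamma)=\omega T(\gamma)$.
\end{prop}

\begin{proof}
Write $\Lambda_I=\gemL_k(y_1,\dots,y_k)$. Differentiate \eqref{series} with respect to $y_r$ and sum over $m_r$, using
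$$\sum_{m_{r-1}<m_r<m_{r+1}}y_r^{m_r-1}
=\frac{y_r^{m_{r-1}}-y_r^{m_{r+1}-1}}{1-y_r}\qquad(m_0=0).$$
This gives
$$\frac{\partial\Lambda_I}{\partial y_r}
=\frac{\Lambda_{I\setminus\{s_r\}}}{1-y_r}
-\frac{\Lambda_{I\setminus\{s_{r+1}\}}}{y_r(1-y_r)},$$
with no second term for $r=k$. So the coefficient of $\Lambda_{I\setminus\{s_r\}}$ in $d\Lambda_I$ is
$$d\log\frac{1-y_{r-1}^{-1}}{1-y_r}
=d\log\frac{a_{s_r}-a_{s_{r-1}}}{a_{s_r}-a_{s_{r+1}}},$$
where $y_0^{-1}=0$, $s_0=0$ and $s_{k+1}=n+1$. That is, $d\Lambda=\omega\Lambda$.

Now put $Y(t)=\Lambda(x_1,\dots,x_{n-1},tx_n)$ for small $t$. On the ratios in \eqref{omega}, replacing $x_n$ by $tx_n$ has the same effect as replacing $a_{n+1}$ by $t$. Only the ratios with $s^+=n+1$ depend on $t$, and they contribute $\eta_sX_JX_s$. Thus $Y$ solves \eqref{ode}, and $Y(0)=1$. Continuing in $t$ along $\gamma$, which we may assume never returns to $0$, we obtain $T(\gamma)$ as an analytic continuation of $\Lambda$. The equation $d\Lambda=\omega\Lambda$ persists under continuation.
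\end{proof}

\section{The variations of MHS}

\subsection{Review of the definitions}

A {\em variation of MHS} on a smooth variety $S$ consists of a local system $V_\Z$, an increasing filtration $W_\bullet$ of $V_\Q$ by local subsystems, and a decreasing filtration $\caF^\bullet$ of $\caO_S\otimes V_\Z$ by holomorphic subbundles. These must give a MHS on each fiber and satisfy Griffiths transversality, $\nabla\caF^p\subset\Omega^1_S\otimes\caF^{p-1}$. The variation is {\em graded-polarizable} if every $\gr^W_m$ has a flat polarization, and {\em unipotent} if its monodromy representation is unipotent.

Let $\tilde S$ be a smooth compactification of $S$ with boundary divisor $D$. The {\em canonical extension} of a unipotent flat bundle is the vector bundle on $\tilde S$ extending it on which $\nabla$ has logarithmic poles and nilpotent residues along $D$. It exists and is unique if $D$ has normal crossings \cite[Proposition II.5.2]{D1}. As in \cite{Z} we allow any $D$. The conditions are then imposed at the smooth points of $D$, and uniqueness follows from Hartogs' theorem. A unipotent variation is {\em good} if

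\begin{quote}
(1) the $\caF^p$ extend to subbundles of the canonical extension, which induce the extended Hodge filtration on each $\gr^W_m$;

(2) the logarithm $N$ of the local monodromy about each component of $D$ has a weight filtration relative to $W_\bullet$. This is a filtration $M_\bullet$ such that $NM_m\subset M_{m-2}$ and
$N^j:\gr^M_{m+j}\gr^W_m\to\gr^M_{m-j}\gr^W_m$ is bijective for all $m$ and all $j\ge0$.
\end{quote}

\subsection{The local system}

For $0\le r<s\le n+1$ let $T_{r,s}$ be obtained from $T$ by setting $X_m=0$ unless $r<m<s$. It is defined, homotopy invariant and multiplicative on paths in $\C\setminus\{a_m:r<m<s\}$.

For $1\le s\le n$ take a small disk centered at $a_s$ and a point $b_s$ on its boundary. Let $c_s$ be the {\em clockwise} boundary loop based at $b_s$, and $\rho_s$ the radius from $b_s$ to $a_s$.

\begin{lem}\label{cauchy}
$T(c_s)-1=2\pi i\;T_{0,s}(\rho_s)\,X_s\,T_{s,n+1}(\rho_s^{-1})$.
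\end{lem}

\begin{proof}
The forms $\eta_m$ with $m\ne s$ are holomorphic on the disk, so the terms of $T(c_s)$ without $X_s$ add up to $1$. Each remaining term contains $\eta_s$ exactly once. Integrating last over its variable gives
$$T(c_s)-1=\int_{c_s}T_{0,s}(b_s\to t)\,X_s\,T_{s,n+1}(t\to b_s)\,\frac{dt}{a_s-t},$$
where the inner paths lie in the disk. The two factors beside $X_s$ are holomorphic in $t$ on the whole disk, and Cauchy's formula applies.
\end{proof}

\begin{defn}
Let $V_\Z(\bfx)\subset A$ be the $\Z$-span of the $T(\gamma)$, where $\gamma$ runs over all paths from $0$ to $1$ in $U_\bfx$.
\end{defn}

This definition involves no choices. To find a basis, choose a path $\delta$ from $0$ to $1$, and paths $\alpha_s$ from $0$ to $b_s$ such that the loops $\gamma_s=\alpha_sc_s\alpha_s^{-1}$ generate $\pi_1(U_\bfx,0)$. For $J=\{j_1<\dots<j_l\}$ put
$$u_s=T(\gamma_s)-1,\qquad v_J=u_{j_1}\cdots u_{j_l}\,T(\delta).$$

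\begin{prop}\label{lattice}
We have
\begin{equation}\label{lead}
v_J\equiv(2\pi i)^{|J|}X_J\pmod{A_{\ge|J|+1}},
\end{equation}
and the $v_J$ with $|J|\ge k$ form a $\Z$-basis of $V_\Z(\bfx)\cap A_{\ge k}$. The groups $V_\Z(\bfx)$ form a local system $V_\Z$ on $S_n$, whose flat bundle is $\caO_{S_n}\otimes A$ with the connection $\nabla=d-\omega$.
\end{prop}

\begin{proof}
By Lemma~\ref{cauchy}, the element $u_s=T(\alpha_s)(T(c_s)-1)T(\alpha_s)^{-1}$ has lowest term $2\pi iX_s$, which gives \eqref{lead}. By the same lemma, every monomial of $u_s$ contains $X_s$. Since only increasing monomials are nonzero,
\begin{equation}\label{key}
u_su_r=0\qquad\text{for }s\ge r.
\end{equation}
In particular $T(\gamma_s^{\pm1})=1\pm u_s$. Any path $\gamma$ from $0$ to $1$ is homotopic to a word in the $\gamma_s^{\pm1}$ followed by $\delta$. Multiplying out and using \eqref{key}, we see that $T(\gamma)$ is an integral combination of the $v_J$. Conversely, multiplying out the definition of $v_J$ shows that $v_J\in V_\Z(\bfx)$. So the $v_J$ span $V_\Z(\bfx)$. By \eqref{lead}, those with $|J|\ge k$ form a $\C$-basis of $A_{\ge k}$ for every $k$, and hence a $\Z$-basis of $V_\Z(\bfx)\cap A_{\ge k}$.

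The same paths $\gamma_s$ and $\delta$ serve for all points near $\bfx$. There the $v_J$ are flat for $\nabla$ by Proposition~\ref{flat}, which proves the last assertion.
\end{proof}

\subsection{The variation matrix}

Let $J=\{j_1<\dots<j_l\}$, $j_0=0$ and $j_{l+1}=n+1$. For $0\le r\le l$ choose any path $p_r$ from $a_{j_r}$ to $a_{j_{r+1}}$ in $\C\setminus\{a_m:j_r<m<j_{r+1}\}$. The $J$-th column of the {\em variation matrix} $\caM_{[n]}(\bfx)$ is
$$C_J=(2\pi i)^l\,T_{j_0,j_1}(p_0)\,X_{j_1}\,T_{j_1,j_2}(p_1)\cdots
X_{j_l}\,T_{j_l,j_{l+1}}(p_l).$$
The coefficient of $X_I$ in $C_J$ is zero unless $I\supset J$. In that case it is $(2\pi i)^l$ times the product over $r$ of the iterated integrals along $p_r$ of the forms $\eta_s$ with $s\in I$ and $j_r<s<j_{r+1}$. This is exactly \cite[Definition 3.8]{Z}, where subsets are written as $0$-$1$ vectors and $\theta_s=-\eta_s$.

\begin{eg}
For $n=2$ and $\bfx=(x,y)$ the columns are
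\begin{align*}
C_\emptyset&=1+\gemL_1(y)X_2+\gemL_1(xy)X_1+\gemL_2(x,y)X_1X_2,\\
C_{\{2\}}&=2\pi i\,\bigl(1+\gemL_1(x)X_1\bigr)X_2,\\
C_{\{1\}}&=2\pi i\,X_1\Bigl(1+\log\frac{x-1}{x(1-y)}\,X_2\Bigr),\\
C_{\{1,2\}}&=(2\pi i)^2X_1X_2.
\end{align*}
\end{eg}

\begin{prop}\label{columns}
For any choice of the paths, the columns $C_J$ with $|J|\ge k$ form a $\Z$-basis of $V_\Z(\bfx)\cap A_{\ge k}$. In particular $d\caM_{[n]}=\omega\caM_{[n]}$, and the monodromy matrices of $\caM_{[n]}$ are integral.
\end{prop}

\begin{proof}
Let $\rho_0$ and $\rho_{n+1}$ be the constant paths at $0$ and $1$. After a homotopy in $\C\setminus\{a_m:j_r<m<j_{r+1}\}$ we may write $p_r=\rho_{j_r}^{-1}\beta_r\rho_{j_{r+1}}$, with $\beta_r$ a path in $U_\bfx$. The product
$$T(\beta_0)\bigl(T(c_{j_1})-1\bigr)T(\beta_1)\cdots
\bigl(T(c_{j_l})-1\bigr)T(\beta_l)$$
lies in $V_\Z(\bfx)$, as one sees by multiplying out. Substitute Lemma~\ref{cauchy} into it. Between $X_{j_r}$ and $X_{j_{r+1}}$ only letters $X_m$ with $j_r<m<j_{r+1}$ survive, and likewise at the two ends. So the factors in that position combine to $T_{j_r,j_{r+1}}(p_r)$, and the product is $C_J$.

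Thus $C_J\in V_\Z(\bfx)$, and it has the same lowest term as $v_J$. By Proposition~\ref{lattice}, $C_J-v_J$ is an integral combination of the $v_I$ with $|I|>|J|$. The change from the $v_J$ to the $C_J$ is therefore unitriangular over $\Z$.
\end{proof}

\subsection{The Hodge and weight filtrations}

Put
$$W_{-2k}=W_{-2k+1}=V_\Q\cap A_{\ge k},\qquad
\caF^{-k}=\caO_{S_n}\otimes A_{\le k}.$$
By Proposition~\ref{columns}, $V_\Z$ is spanned by the columns of $\caM_{[n]}$, and $W_{-2k}$ by those with $|J|\ge k$. So these are the $n$-tuple logarithm local system and the filtrations of \cite[\S3.4]{Z}.

\begin{thm}[Zhao]\label{main}
The triple $(V_\Z,W_\bullet,\caF^\bullet)$ is a good unipotent graded-polarizable variation of mixed Hodge-Tate structures on $S_n$, with period matrix $\caM_{[n]}$. Its graded quotients of odd weight vanish, and $\gr^W_{-2k}$ is the direct sum of $\binom nk$ copies of $\Z(k)$.
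\end{thm}

\begin{proof}
By Proposition~\ref{lattice}, $W_{-2k}$ is a local subsystem with complex fiber $A_{\ge k}$, and $\gr^W_{-2k}$ is the constant local system with complex fiber $A_k$ and lattice
$$\bigoplus_{|J|=k}\Z\,(2\pi i)^kX_J.$$
On this quotient $\caF^{-k}$ induces the whole space and $\caF^{-k+1}$ induces zero. So it is $\Z(k)^{\oplus\binom nk}$, and it is polarized by making the displayed basis orthonormal. The monodromy is trivial on $\gr^W$, hence unipotent. Griffiths transversality holds because $\omega$ raises degrees by one.

Let $\tilde S$ be any smooth compactification of $S_n$. By \eqref{omega},
$$\omega=\sum_fR_f\,\frac{df}{f},$$
where the functions $f=a_s-a_r$ are units on $S_n$ and the $R_f$ are constant endomorphisms of degree one. So $\omega$ has logarithmic poles. Its residue $\sum_f\ord_E(f)R_f$ along a boundary component $E$ has degree one and is therefore nilpotent. Hence $\caO_{\tilde S}\otimes A$ is the canonical extension, and for the same reason $\caO_{\tilde S}\otimes A_{\ge k}$ is that of $W_{-2k}$. The subbundles $\caO_{\tilde S}\otimes A_{\le k}$ extend $\caF^\bullet$ and induce the constant Hodge filtration on each graded quotient. This is condition (1).

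The logarithm $N$ of a local monodromy vanishes on $\gr^W$, and all weights are even, so $NW_m\subset W_{m-2}$. Condition (2) therefore holds with $M=W$, since the source and target of $N^j$ are then zero for $j>0$.
\end{proof}

The last two paragraphs of the proof apply unchanged after pulling back to any smooth algebraic curve. So the variation is also admissible in the sense of \cite{SZ,K}.

\section{Monodromy of the variation matrix}

Analytic continuation respects products in $A$. To find the monodromy of all the $v_J$ it is therefore enough to continue the $n+1$ elements $u_1,\dots,u_n$ and $u_{n+1}:=T(\delta)$. This amounts to reading Artin's action of braids on a free group \cite{A} modulo \eqref{key}.

Take a base point with all $x_s\in(0,1)$, so that $1<a_n<\dots<a_1$. Let $\delta=[0,1]$, and let the $\alpha_s$ run through the upper half-plane. The proof of Proposition~\ref{columns} shows that $v_J$ is then the column $C_J$ with all $p_r$ running through the upper half-plane.

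For $1\le j\le n$ let $q_j$ be the loop in which $x_j$ rotates once counterclockwise about $0$. For $1\le r<s\le n+1$ let $q_{r,s}$ be the loop in which $a_r$ approaches $a_s$ through the upper half-plane, circles it once counterclockwise and returns, while the other $a_m$ stay fixed. It is a loop around the divisor $x_r\cdots x_{s-1}=1$.

\begin{prop}
Continuation along these loops acts by
\begin{align*}
q_j:&\quad u_r\mapsto u_r(1-u_{j+1}-\dots-u_n)\quad\text{for }r\le j,\\
q_{r,s}:&\quad u_s\mapsto(1-u_r)u_s,\quad\text{and}\quad
u_r\mapsto u_r(1+u_s)\ \text{ if }s\le n.
\end{align*}
In each case the remaining $u_m$ are fixed.
\end{prop}

\begin{proof}
To continue $T(\gamma)$ we drag $\gamma$ along with the punctures.

Along $q_j$ the points $a_1,\dots,a_j$ make one clockwise turn about $0$. For $r\le j$ this replaces $\alpha_r$ by $\kappa\alpha_r$, where $\kappa=\gamma_{j+1}\cdots\gamma_n$ is the clockwise loop around the other punctures. The other paths do not move. So $u_r$ becomes $T(\kappa)u_rT(\kappa)^{-1}$. By \eqref{key} we have $T(\kappa)u_r=u_r$ and
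$$T(\kappa)^{-1}=(1-u_n)\cdots(1-u_{j+1})=1-u_{j+1}-\dots-u_n.$$

The loop $q_{r,s}$ acts as a full counterclockwise twist of a thin disk around an arc from $a_r$ to $a_s$ in the upper half-plane. Suppose first that $s\le n$. The clockwise boundary of this disk is $\kappa=\gamma_r\gamma_s$ when based above the arc, and $\gamma_s\gamma_r$ when based below it. So $\alpha_r$ and $\alpha_s$, which enter the disk, are multiplied on the left by $\kappa^{-1}$. The $\alpha_m$ with $r<m<s$, which cross it, are multiplied on the left by $\kappa^{-1}\gamma_s\gamma_r$. The other paths miss the disk. By \eqref{key},
$$T(\kappa)^{-1}u_rT(\kappa)=u_r(1+u_s),\qquad
T(\kappa)^{-1}u_sT(\kappa)=(1-u_r)u_s,$$
while $T(\kappa^{-1}\gamma_s\gamma_r)=1-u_ru_s$ commutes with $u_m$ for $r<m<s$.

If $s=n+1$, the only puncture in the disk is $a_r$. The classes of the $\gamma_m$ are then unchanged, and $\delta$ becomes $\gamma_r^{-1}\delta$.
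\end{proof}

Substituting into $v_J=u_{j_1}\cdots u_{j_l}u_{n+1}$ and using \eqref{key}, we find that $q_{r,s}$ adds to $v_J$ the vector
$$\begin{cases}
\ \ v_{J\cup\{s\}}&\text{if }(J\cup\{n+1\})\cap[r,s]=\{r\},\\
-v_{J\cup\{r\}}&\text{if }(J\cup\{n+1\})\cap[r,s]=\{s\},\\
\ \ 0&\text{otherwise.}
\end{cases}$$
The loop $q_j$ fixes $v_J$ if $J\cap[1,j]=\emptyset$. Otherwise it adds $-\sum_{j<m<j^+}v_{J\cup\{m\}}$, where $j^+$ is the least element of $J\cup\{n+1\}$ greater than $j$. These are the matrices of \cite[Theorem 3.16]{Z}, where the loops are called $q_{r,s-1}$ and $q_{j0}$. Other choices of loops around the same divisors give conjugate matrices.

\begin{thebibliography}{99}

\bibitem{A} E.~Artin, {\em Theory of braids}, Ann. of Math. {\bf 48} (1947), 101--126.

\bibitem{Ch} K.-T.~Chen, {\em Iterated path integrals}, Bull. Amer. Math. Soc. {\bf 83} (1977), 831--879.

\bibitem{D1} P.~Deligne, {\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. {\bf 163}, Springer, 1970.

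\bibitem{D2} P.~Deligne, {\em Le groupe fondamental de la droite projective moins trois points}, in: Galois groups over $\Q$, MSRI Publ. {\bf 16}, Springer, 1989, 79--297.

\bibitem{G} A.~B.~Goncharov, {\em Multiple polylogarithms and mixed Tate motives}, arXiv:math/0103059.

\bibitem{GKLZ} Z.~Greenberg, D.~Kaufman, H.~Li and C.~K.~Zickert, {\em Hopf algebras of multiple polylogarithms, and holomorphic 1-forms}, arXiv:2211.08337.

\bibitem{Hain} R.~Hain, {\em Classical polylogarithms}, in: Motives, Proc. Sympos. Pure Math. {\bf 55}, Part 2, Amer. Math. Soc., 1994, 3--42.

\bibitem{HZ} R.~Hain and S.~Zucker, {\em Unipotent variations of mixed Hodge structure}, Invent. Math. {\bf 88} (1987), 83--124.

\bibitem{K} M.~Kashiwara, {\em A study of variation of mixed Hodge structure}, Publ. RIMS Kyoto Univ. {\bf 22} (1986), 991--1024.

\bibitem{Li} H.~Li, {\em Hopf algebra of multiple polylogarithms and associated mixed Hodge structures}, Ph.D. thesis, University of Maryland, 2024.

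\bibitem{M} J.~Milnor, {\em Link groups}, Ann. of Math. {\bf 59} (1954), 177--195.

\bibitem{SZ} J.~Steenbrink and S.~Zucker, {\em Variation of mixed Hodge structure I}, Invent. Math. {\bf 80} (1985), 489--542.

\bibitem{Zana} J.~Zhao, {\em Analytic continuation of multiple polylogarithms}, arXiv:math/0302054.

\bibitem{Z} J.~Zhao, {\em Variations of mixed Hodge structures of multiple polylogarithms}, Canad. J. Math. {\bf 56} (2004), 1308--1338; arXiv:math/0302055.

\end{thebibliography}

\end{document}
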